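\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Global attractors and optimal ultimate bounds\\ in feedback systems with antithetic controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antithetic controllers implement integral action through the mutual sequestration of two species.
In feedback with a stable positive linear plant they can oscillate.
Wafi, de Oliveira and Sontag recently proved that each solution is nevertheless bounded, by a constant that depends on its initial state.
Does one bounded region attract all solutions, and if so, how large must it be?
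We show that there is a compact global attractor, on which both controller species stay away from zero.
On the attractor, the actuating species and the plant state are at most $\max\{2,\kappa+\frac12\}$ times their equilibrium values, where $\kappa$ is the loop gain multiplied by the mean delay of the plant.
This factor involves neither the dimension of the plant nor the speed of sequestration, and it is optimal for every $\kappa\ge2$.
For monotone nonlinear plants under time-varying nonnegative loads, we give a necessary and sufficient condition for boundedness.
We also identify the exact worst-case ultimate bound on the actuating species, for each plant and all feasible parameter values: it is the limiting first overshoot after a constant load is removed.
\end{abstract}

\section{Introduction}

We consider an antithetic integral controller, with species $z_1,z_2\ge0$, connected to a positive linear plant with state $x\in\R^n_+$:
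\begin{equation}\label{eq:lin}
\begin{aligned}
\dot z_1&=\alpha_1-\alpha_2z_1z_2,\\
\dot z_2&=\alpha_3y-\alpha_4z_1z_2,
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x&=Ax+bz_1,\\
y&=c^\top x.
\end{aligned}
\end{equation}
Here $\alpha_1,\dots,\alpha_4>0$, the matrix $A$ is Hurwitz and Metzler, $b,c\in\R^n_+$, and $G:=-c^\top A^{-1}b>0$. Our aim is to find the optimal bound on the long-term size of the solutions.

The controller was introduced by Briat, Gupta and Khammash \cite{BGK} and has been built in living cells \cite{Aoki}. It is designed to hold the output at a set point $y^*$ that does not depend on the plant. The equilibrium of \eqref{eq:lin} is
\[
y^*=\frac{\alpha_1\alpha_4}{\alpha_2\alpha_3},\qquad z_1^*=\frac{y^*}{G},\qquad z_2^*=\frac{\alpha_3G}{\alpha_4},\qquad x^*=-A^{-1}b\,z_1^*.
\]
Our estimates use just one further feature of the plant, the mean delay $\tau$ of its impulse response. We set
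\begin{equation}\label{eq:kappa}
\tau:=\frac1G\int_0^\infty t\,c^\top e^{At}b\,dt=\frac{c^\top A^{-2}b}{G},\qquad
\kappa:=\frac{\alpha_1\tau}{z_1^*}=\frac{\alpha_2\alpha_3G}{\alpha_4}\,\tau .
\end{equation}

For first-order plants, Jongeneel \cite{Jongeneel} proved that the equilibrium is globally asymptotically stable. Second-order plants can already oscillate, and for cascades the bounded solutions are described by the theory of $2$-cooperative systems \cite{MWS,KGM}. The closest earlier work is by Wafi, de Oliveira and Sontag \cite{WOS}, who proved that every solution of \eqref{eq:lin} is bounded. Their estimate has the form $z_1(t)\le\max\{z_1(0),L_0\}+\alpha_1T_0$, so it does not say whether large solutions return to a common region. They propose monotone plants and disturbances as further problems. The survey \cite{Survey} refers to a nonlinear generalization of \cite{WOS}. We have not seen that work, and we claim no priority for the boundedness of individual solutions with a nonlinear plant.

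We prove that \eqref{eq:lin} has a compact global attractor and that every solution satisfies
\begin{equation}\label{eq:headline}
\limsup_{t\to\infty}z_1(t)\le\max\bigl\{2z_1^*,\ \alpha_1\tau+\tfrac12z_1^*\bigr\}.
\end{equation}
For $\kappa\ge2$, no smaller bound in terms of $\alpha_1$, $\tau$ and $z_1^*$ is valid.

The main idea is to identify a worst case. A constant load on the output winds up $z_2$ and suppresses $z_1$. When the load is removed, $z_1$ rises and overshoots. We show that, if the load was large enough, no solution on the attractor rises faster through any level. This holds for every monotone plant with an increasing characteristic, and it reduces the problem to the study of one rising arc. For linear plants we estimate that arc with a functional that averages over the delay.

Several ingredients come from earlier work. The observation that a persistently large $z_1$ must turn itself off, and the auxiliary function that we use to bound $z_2$, are from \cite{WOS}. Monotone plants and their characteristics are from \cite{AS}. The limit of fast sequestration is studied in \cite{Olsman}. Estimating the past of a solution from a bound on its slope is classical in the $3/2$ stability theory of delay equations \cite{Yorke}, and our functional resembles Artstein's reduction \cite{Artstein}. The extremal plants approximate a pure delay, which parallels the result of Bernard and Crauste \cite{BC} on linear stability of scalar equations with a given mean delay.

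Section~\ref{sec:main} states and proves the results, with four elementary lemmas placed in the appendix. Section~\ref{sec:4d} treats the four-dimensional model, Section~\ref{sec:num} evaluates the bounds in an example, and Section~\ref{sec:concl} describes what remains open.

\section{Main boundedness results}\label{sec:main}

Inequalities between vectors are componentwise, $r_+:=\max\{r,0\}$, and all solutions take values in $\mathcal C:=\R_+^{n+2}$. Along with \eqref{eq:lin} we study
\begin{equation}\label{eq:gen}
\begin{aligned}
\dot z_1&=\alpha_1-\alpha_2z_1z_2,\\
\dot z_2&=\alpha_3(y+d(t))-\alpha_4z_1z_2,
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x&=f(x,z_1),\\
y&=h(x),
\end{aligned}
\end{equation}
where the \emph{load} $d$ is any measurable function with values in $[0,D]$. We make two assumptions on the plant.
\begin{itemize}
\item[(H1)] The maps $f$ and $h\ge0$ are locally Lipschitz, and $h$ is nondecreasing. For continuous nonnegative inputs, solutions starting in $\R^n_+$ exist and remain there for all $t\ge0$. Ordered initial states and ordered inputs produce ordered states.
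\item[(H2)] For each constant input $a\ge0$, all solutions in $\R^n_+$ converge to an equilibrium $X(a)$. The characteristic $k(a):=h(X(a))$ is strictly increasing.
\end{itemize}
The map $X$ is nondecreasing and has a closed graph, so $X$ and $k$ are continuous. We write $k(\infty):=\sup k$. The plant in \eqref{eq:lin} satisfies both assumptions, with $k(a)=Ga$.

Call a solution \emph{complete} if it is defined and bounded on all of $\R$. Let $\A_D$ be the set of values of complete solutions with loads in $[0,D]$. We say that $\A_D$ is a \emph{global attractor} if it is compact and all solutions approach it as $t\to\infty$, uniformly over bounded sets of initial states and over loads. For $D=0$ this is the usual notion.

\begin{theorem}\label{thm:main}
For system \eqref{eq:lin}, let $B:=\max\{2,\kappa+\frac12\}$ and $R:=1+\alpha_4z_1^*\tau B$.
\begin{enumerate}
\item[(i)] The set $\A_0$ is a global attractor, and on it
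\[
\frac1R\le\frac{z_1}{z_1^*}\le B,\qquad \frac1{RB}\le\frac{z_2}{z_2^*}\le R,\qquad \frac{x^*}{R}\le x\le Bx^*.
\]
\item[(ii)] Fix positive values of $\alpha_1,G,y^*,\tau$ with $\kappa\ge2$, and let $\eta>0$. Some system \eqref{eq:lin} with these values has a solution for which both $\limsup_{t\to\infty} z_1/z_1^*$ and $\limsup_{t\to\infty} y/y^*$ exceed $B-\eta$.
\end{enumerate}
\end{theorem}

The existence of the attractor is a special case of the following criterion.

\begin{theorem}\label{thm:crit}
Assume (H1) and (H2), and let $D\ge0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $k(0)+D<y^*<k(\infty)$;
\item[(b)] every solution of \eqref{eq:gen} with a load in $[0,D]$ is bounded;
\item[(c)] $\A_D$ is a global attractor, and $z_1,z_2>0$ on it.
\end{enumerate}
If (a) fails, then for one of the constant loads $0$ and $D$ every solution is unbounded.
\end{theorem}

Suppose now that $k(0)<y^*<k(\infty)$, and put $z_1^*:=k^{-1}(y^*)$. For $0<a<z_1^*$, the constant load $y^*-k(a)$ has the equilibrium $(a,\alpha_1/(\alpha_2a),X(a))$. The \emph{released solution} rests at this equilibrium for $t\le0$ and evolves with zero load for $t>0$. Let $m(a)$ be its first peak, that is, the supremum of $z_1$ on the maximal interval $(0,\hat t\,)$ on which $\dot z_1>0$.

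\begin{theorem}\label{thm:exact}
Assume (H1), (H2) and $k(0)<y^*<k(\infty)$.
\begin{enumerate}
\item[(i)] The limit $M^*:=\lim_{a\downarrow0}m(a)$ exists, is finite, and satisfies
\[
M^*=\sup_{0\le D<y^*-k(0)}\ \max_{\A_D}z_1 .
\]
\item[(ii)] For the linear plant in \eqref{eq:lin}, $M^*\le Bz_1^*$. For fixed $\alpha_1,G,y^*,\tau$ with $\kappa\ge\frac32$, the supremum of $M^*$ over all linear plants and rate constants with these values is $(\kappa+\frac12)z_1^*$.
\end{enumerate}
\end{theorem}

Thus $M^*$ is the least uniform ultimate bound on $z_1$ that is valid for all admissible loads.

We first construct the attractor (Section~\ref{sec:crit}) and compare it with the released solutions (Section~\ref{sec:exact}). We then estimate the first peak for linear plants (Section~\ref{sec:upper}) and show that the estimate is optimal (Section~\ref{sec:sharp}).

\subsection{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

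The set $\mathcal C$ is forward invariant, because $\dot z_i\ge0$ when $z_i=0$ and the plant preserves $\R^n_+$. We have $\dot z_1\le\alpha_1$. Comparison with a constant input then bounds $x$ on finite time intervals, and $\dot z_2\le\alpha_3(y+D)$ bounds $z_2$. So solutions exist for all $t\ge0$, and on finite intervals they are bounded uniformly over bounded sets of initial states and over loads.

We use two consequences of (H1) and (H2). Let $a\ge0$ and $\gamma>0$.
\begin{itemize}
\item[(P1)] If the input is at least $a$ on $[s,t]$ and $t-s$ is large enough, then $y(t)\ge k(a)-\gamma$. The required length depends only on $a$ and $\gamma$.
\item[(P2)] If $x(s)\le\xi$, the input is at most $a$ on $[s,t]$, and $t-s$ is large enough, then $x(t)\le X(a)+\gamma\mathbf 1$ and $y(t)\le k(a)+\gamma$. The required length depends only on $a$, $\gamma$ and $\xi$.
\end{itemize}
These follow by comparison with the solutions from $0$ and from $\xi$ under the constant input $a$. Letting $s\to-\infty$ in the same comparisons gives a third fact.
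\begin{itemize}
\item[(P3)] Along a complete solution, if the input is at least (at most) $a$ on $(-\infty,t]$, then $x(t)$ is at least (at most) $X(a)$.
\end{itemize}

Clearly (c) implies (b). Next, suppose that some solution with a constant load $d$ is bounded. The equation for $z_1$ shows that $z_1$ eventually lies in an interval $[a_1,a_2]$ with $a_1>0$. Hence $k(a_1)\le\liminf y\le\limsup y\le k(a_2)$. Since
\[
\frac{d}{dt}(\alpha_4z_1-\alpha_2z_2)=\alpha_2\alpha_3(y^*-y-d),
\]
the time average of $y+d$ tends to $y^*$. Therefore $k(0)+d<y^*<k(\infty)+d$. Taking $d=0$ and $d=D$ proves that (b) implies (a), as well as the last assertion of the theorem.

From now on we assume (a) and use normalized variables. Measure time in units of $z_1^*/\alpha_1$, divide $y$, $d$, $D$ and the values of $h$ and $k$ by $y^*$, and put
\[
u:=\frac{z_1}{z_1^*},\qquad w:=\frac{\alpha_2z_2}{\alpha_4z_1^*},\qquad v:=u-w,\qquad \eps:=\frac{\alpha_1}{\alpha_4(z_1^*)^2}.
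\]
We regard $u$ as the plant input, so that $k(1)=1$ and $k(0)+D<1$. The controller becomes
\begin{equation}\label{eq:norm}
\dot u=1-\frac{uw}{\eps},\qquad \dot w=y+d-\frac{uw}{\eps},\qquad \dot v=1-y-d,
\end{equation}
with equilibrium values $u=1$, $w=\eps$ at zero load. Differentiating once more gives
\begin{equation}\label{eq:second}
\eps\ddot u=-(u+w)\dot u+u(1-y-d).
\end{equation}

\begin{lemma}\label{lem:absorb}
There is a compact set $\mathcal K\subset\{u>0,\ w>0\}$ that contains every solution from some time on. This time is uniform over bounded sets of initial states and over loads. On $\mathcal K$ we have $u\le\bar u$, where $\bar u$ does not depend on $D$.
\end{lemma}

\begin{proof}
Below, ``eventually'' means after a time that is uniform in this sense.

\emph{Upper bounds for $u$ and $x$.} Choose $\gamma>0$ with $k(2)\ge1+2\gamma$. By (P1) there is $T$ such that $v\ge2$ on $[t-T,t]$, which implies $u\ge2$ there, forces $\dot v(t)\le-\gamma$. Since $\dot v\le1$, Lemma~\ref{lem:memory} gives $v\le2+T$ eventually. After that, $\dot u=1-u(u-v)/\eps\le-1$ whenever $u\ge\bar u:=2+T+\sqrt{2\eps}$. So eventually $u\le\bar u$, and then, by (P2), $x\le\xi:=X(\bar u)+\mathbf 1$.

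\emph{Upper bound for $w$.} Choose $a,\gamma'>0$ with $k(a)+D\le1-2\gamma'$. While $-v\ge2\eps/a$ we have $w\ge2\eps/a$, and so $\dot u\le-1$ whenever $u\ge a$. Thus $u\le a$ after at most $\bar u$ time units. By (P2), there is $T'$ such that $-v\ge2\eps/a$ on $[t-T',t]$ forces $-\dot v(t)\le-\gamma'$. Also $-\dot v\le h(\xi)+D$. Lemma~\ref{lem:memory}, applied to $-v$, shows that eventually $w=u-v\le\bar w$ for a constant $\bar w$.

\emph{Lower bounds.} From $\dot u\ge1-\bar wu/\eps$ we get $u\ge\underline u:=\eps/(2\bar w)$ eventually. By (P1), eventually $y\ge k(\underline u)/2>0$. Then $\dot w\ge k(\underline u)/2-\bar uw/\eps$, so eventually $w\ge\eps k(\underline u)/(4\bar u)$.
\end{proof}

A complete solution lies in one bounded set at arbitrarily early times, so $\A_D\subset\mathcal K$. Take a sequence of solutions starting in a bounded set, and times $t_j\to\infty$. Shift the $j$th solution by $t_j$. On each compact time interval, the shifts lie in $\mathcal K$ for large $j$ and have a common Lipschitz constant. A subsequence converges locally uniformly, and its loads converge weak-$*$. The load enters linearly, so the limit is a complete solution with a load in $[0,D]$. Hence all limit points of the states at the times $t_j$ lie in $\A_D$, which is uniform attraction. The same argument, applied to a sequence of complete solutions, shows that $\A_D$ is closed. This proves (c). \qed

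\subsection{Proof of Theorem~\ref{thm:exact}(i)}\label{sec:exact}

Fix $a\in(0,1)$, denote the released solution and its output by $(\hat u,\hat w,\hat x)$ and $\hat y$, and write $m=m(a)$ in normalized units. By Theorem~\ref{thm:crit} this solution is complete, with $D=1-k(a)$.

By \eqref{eq:second}, the right second derivative of $\hat u$ at $0$ is $a(1-k(a))/\eps>0$, so $\hat t\in(0,\infty]$. The input $\hat u$ is nondecreasing on $(-\infty,\hat t\,)$. Comparing the plant solution with its time shifts shows that $\hat y$ is nondecreasing there too. Moreover,
\begin{equation}\label{eq:peak}
\lim_{t\uparrow\hat t}\hat y(t)\ge1,\qquad m\ge1,\qquad \liminf_{t\uparrow\hat t}\dot{\hat u}(t)=0.
\end{equation}
If $\hat t<\infty$, the first inequality follows from \eqref{eq:second}, since $\dot{\hat u}(\hat t\,)=0$ and $\ddot{\hat u}(\hat t\,)\le0$. If $\hat t=\infty$, the limit equals $1$ because $\hat u-\hat w$ is bounded. The second inequality follows from $\hat y\le k(m)$, by (P3). The last statement is clear for finite $\hat t$, and otherwise follows from the boundedness of $\hat u$.

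The next result is the key comparison.

\begin{proposition}\label{prop:compare}
If $k(0)+D<1$ and $0<a<\min_{\A_D}u$, then $u\le m(a)$ on $\A_D$.
\end{proposition}

\begin{proof}
The unloaded equilibrium belongs to $\A_D$, so $a<1$. Let $\theta:(a,m)\to(0,\hat t\,)$ be the inverse of $\hat u$. Define the $C^1$ functions
\[
\omega(r):=\hat w(\theta(r)),\qquad Q(r):=\dot{\hat u}(\theta(r))=1-r\omega(r)/\eps>0.
\]
At a point of $\A_D$ with $u<m$, the inequalities $\dot u<Q(u)$ and $w>\omega(u)$ are equivalent.

\emph{Step 1: a slower rise produces more output.} Let $r\in(a,m)$, and suppose that $\dot u\le Q(u)$ at all points of $\A_D$ with $u<r$. We claim that along every complete solution
\begin{equation}\label{eq:more}
u(t)\ge r\quad\Longrightarrow\quad y(t)\ge\hat y(\theta(r)).
\end{equation}
Indeed, the Lipschitz function $s\mapsto\theta(\min\{u(s),r\})$ has slope at most $1$. Hence $u(t-s)\ge\hat u(\theta(r)-s)$ for $0\le s\le\theta(r)$. Also $x(t-\theta(r))\ge X(a)=\hat x(0)$ by (P3). Monotonicity of the plant gives \eqref{eq:more}.

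\emph{Step 2: $w>\omega(u)$ at every point of $\A_D$ with $u<m$.} If not, compactness provides a point violating this inequality at which $u$ takes its least possible value $r\in(a,m)$. Take a complete solution through this point at time $0$. Since $\dot u(0)\ge Q(r)>0$, we have $u<r$ on some interval $[-s_0,0)$. On this interval $\zeta:=w-\omega(u)>0$, and $y\ge\hat y(\theta(u))$ by Step 1. The equation for $\hat w$ says that
\[
\omega'(u)Q(u)=\hat y(\theta(u))-u\omega(u)/\eps.
\]
Together with \eqref{eq:norm}, this gives
\[
\dot\zeta=y+d-\hat y(\theta(u))-\bigl(1-\omega'(u)\bigr)\frac{u}{\eps}\,\zeta\ge-C\zeta
\]
on $[-s_0,0)$, for a constant $C$. Thus $\zeta(0)>0$, a contradiction.

\emph{Step 3: the level $m$ is not exceeded.} Now \eqref{eq:more} holds for every $r\in(a,m)$. By \eqref{eq:peak}, $y\ge1$ whenever $u\ge m$. So, by \eqref{eq:second},
\begin{equation}\label{eq:damp}
\eps\ddot u\le-(u+w)\dot u\qquad\text{while }u\ge m.
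\end{equation}
Suppose that a complete solution has $u(t_1)>m$.

Assume first that there is a last time $t_0<t_1$ with $u(t_0)=m$. If $\dot u(t_0)>0$, then $u$ crosses all levels just below $m$ with slope bounded away from zero. This contradicts Step 2, since $\liminf_{r\uparrow m}Q(r)=0$. So $\dot u(t_0)\le0$, and \eqref{eq:damp} gives $\dot u\le0$ on $[t_0,t_1]$, which is impossible.

Otherwise $u>m$ on $(-\infty,t_1]$. Then \eqref{eq:damp} and Lemma~\ref{lem:back} give $\dot u\le0$ there, so $u\ge u(t_1)>1$. By (P3), $\dot v\le1-k(u(t_1))<0$ on $(-\infty,t_1]$. This contradicts the boundedness of $v$.
\end{proof}

Since $m(a)\le\max_{\A_D}u$ for $D=1-k(a)$, Proposition~\ref{prop:compare} yields
\[
\sup_{a}m(a)\ \le\ \sup_D\max_{\A_D}u\ \le\ \liminf_{a\downarrow0}m(a).
\]
All three quantities are therefore equal, and they are at most $\bar u$ by Lemma~\ref{lem:absorb}. \qed

\subsection{Proof of the bounds for linear plants}\label{sec:upper}

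Let the plant be linear. In normalized units its impulse response is a probability density on $[0,\infty)$ with mean $\kappa$. Let $S$ be a random variable with this density. Along a complete solution,
\begin{equation}\label{eq:conv}
y(t)=\E\,u(t-S).
\end{equation}
We first bound the rate at which $u$ can grow. Put $\delta:=2\sqrt\eps$.

\begin{lemma}\label{lem:growth}
Every complete solution satisfies $\dot u\le\min\{1,u/\delta\}$.
\end{lemma}

\begin{proof}
The bound $\dot u\le1$ is clear. The function $\rho:=\dot u/u=1/u-w/\eps$ is bounded, and $\dot w\ge-uw/\eps=\rho u-1$. Hence, where $\rho>0$,
\[
\dot\rho\le\frac1\eps-\Bigl(\frac1u+\frac u\eps\Bigr)\rho\le-\frac2{\sqrt\eps}\Bigl(\rho-\frac1\delta\Bigr).
\]
Lemma~\ref{lem:back} gives $\rho\le1/\delta$.
\end{proof}

Define $\ell$, $K$, $\lambda$ and $\nu$ by
\begin{equation}\label{eq:defs}
\ell'=-\min\{1,\ell/\delta\},\quad \ell(0)=1,\qquad K(s):=\int_0^s\ell,\qquad
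\lambda:=\min\Bigl\{\eps,\frac{\sqrt\eps}2\Bigr\},\qquad \nu:=\frac{1-\eps}2 .
\end{equation}
Note that $\ell(\sigma)\ge(1-\sigma)_+$. Lemma~\ref{lem:growth} and the identity $uw=\eps(1-\dot u)$ give
\begin{equation}\label{eq:past}
u(t)\ge1\ \Longrightarrow\ u(t-\sigma)\ge\ell(\sigma)\ \text{ for }\sigma\ge0,
\qquad\qquad u(t)=1\ \Longrightarrow\ w(t)\ge\eps-\lambda .
\end{equation}

\begin{proposition}\label{prop:peak}
For every $a\in(0,1)$ we have $m(a)\le B$.
\end{proposition}

\begin{proof}
We work with the released solution and omit the hats on its components. Suppose that $m=m(a)>2$. We must show that $m\le\kappa+\frac12$.

If $\hat t$ were infinite, \eqref{eq:conv} would give $y\to m>1$ and $v$ would be unbounded. So $\hat t<\infty$. At the peak $uw=\eps$, and hence
\begin{equation}\label{eq:vpeak}
v(\hat t\,)=m-\eps/m>m-\eps/2 .
\end{equation}

\emph{Step 1: an averaged functional.} Define
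\[
V(t):=v(t)-\E\int_0^Su(t-\sigma)\,d\sigma .
\]
By \eqref{eq:norm} and \eqref{eq:conv}, $\dot V=1-u-d$. Thus $V$ is constant for $t\le0$, and $\dot V=1-u$ for $t>0$. Let $t_0\in(0,\hat t\,)$ be the time at which $u=1$. Then
\[
V(t)\le V(t_0)-\int_{-\infty}^t(u-1)_+\quad\text{for }t\le\hat t,
\qquad\text{and}\qquad V(t_0)\le1-\eps+\lambda-\E K(S),
\]
where the second inequality comes from \eqref{eq:past}. On the other hand, Fubini's theorem and \eqref{eq:conv} give
\[
\E\,V(t-S)=\E\Bigl[v(t-S)-\int_0^Sy(t-\sigma)\,d\sigma\Bigr]\ge v(t)-\kappa,
\]
because $\dot v+y\le1$. Combining these, for every $t_1\le\hat t$ we obtain
\begin{equation}\label{eq:key}
v(t_1)\le\kappa+1-\eps+\lambda-\E\bigl[K(S)+J(S)\bigr],\qquad
J(s):=\int_s^\infty\bigl(u(t_1-\sigma)-1\bigr)_+d\sigma .
\end{equation}
It is enough to find $t_1\le\hat t$ with $v(t_1)\ge v(\hat t\,)$ and
\begin{equation}\label{eq:goal}
\E\bigl[K(S)+J(S)\bigr]\ge\nu+\lambda .
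\end{equation}
Indeed, \eqref{eq:vpeak} and \eqref{eq:key} then give $m-\eps/2<\kappa+\frac12-\eps/2$.

\emph{Step 2: the case $\eps\ge1$.} Take $t_1=\hat t$. Since $m>2$ and $\dot u\le1$, we have $u(t_1-\sigma)-1\ge1-\sigma$. Hence, for every $s\ge0$,
\[
K(s)+J(s)\ge\int_0^\infty(1-\sigma)_+\,d\sigma=\frac12\ge\frac{1-\eps+\sqrt\eps}{2}=\nu+\lambda .
\]

\emph{Step 3: the case $\eps<1$.} The output is nondecreasing up to $\hat t$, and $y(0)<1\le y(\hat t\,)$. Choose $t_1\in(0,\hat t\,]$ with $y(t_1)=1$. Then $v$ is nonincreasing on $[t_1,\hat t\,]$, so $v(t_1)\ge v(\hat t\,)>\frac32+\nu$.

From $\dot u\le1$ and \eqref{eq:conv} we get $y(t_1-\sigma)\ge(1-\sigma)_+$, and so $\dot v(t_1-\sigma)\le\min\{\sigma,1\}$. Since $u\ge v$, the function $\psi(s):=u(t_1-s)$ satisfies
\begin{equation}\label{eq:g}
\psi(s)-1\ge g(s):=
\begin{cases}\nu+\frac12(1-s^2),&0\le s\le1,\\[2pt] \nu+1-s,&s\ge1.\end{cases}
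\end{equation}
In particular $\psi(1)\ge1$, so \eqref{eq:past} gives $\psi(s)\ge\ell(s-1)$ for $s\ge1$. Lemma~\ref{lem:scalar} now shows that
\[
K(s)+J(s)+\lambda\bigl(\psi(s)-1\bigr)\ge\nu+\lambda\qquad\text{for all }s\ge0.
\]
Finally, $\E\,\psi(S)=y(t_1)=1$, so taking expectations proves \eqref{eq:goal}.
\end{proof}

Proposition~\ref{prop:peak} and Theorem~\ref{thm:exact}(i) prove the inequality $M^*\le Bz_1^*$ in Theorem~\ref{thm:exact}(ii).

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Theorem~\ref{thm:crit}, $\A_0$ is a global attractor, and we have just shown that $u\le B$ on it. Note that $R=1+\kappa B/\eps$ and $z_2/z_2^*=w/\eps$.

Along a complete solution with $d=0$, let $W(t):=w(t)+\E\int_0^Su(t-\sigma)\,d\sigma$. Up to scaling, this is the auxiliary function of \cite{WOS}. We have $w\le W\le w+\kappa B$, and therefore
\[
\dot W=-\frac u\eps(w-\eps)\le-\frac u\eps(W-\eps R).
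\]
Since $\inf u>0$, Lemma~\ref{lem:back} gives $w\le W\le\eps R$.

Next, $\dot u\ge1-Ru$, so the same lemma gives $u\ge1/R$, and hence $y\ge1/R$. Then $\dot w\ge1/R-Bw/\eps$, which gives $w\ge\eps/(RB)$. In the original variables, $x(t)=\int_0^\infty e^{As}b\,z_1(t-s)\,ds$ with $e^{As}b\ge0$. The bounds on $x$ follow from those on $z_1$.
\end{proof}

\subsection{Proof of optimality}\label{sec:sharp}

Fix $\alpha_1,G,y^*,\tau$ with $\kappa\ge1$. For $j\ge2$, take the cascade
\[
\dot x_1=\frac j\tau(Gz_1-x_1),\qquad \dot x_i=\frac j\tau(x_{i-1}-x_i)\quad(2\le i\le j),\qquad y=x_j .
\]
Set $\alpha_3=\alpha_1/y^*$, and choose $\alpha_2=\alpha_4$ so that $\eps=j^{-2}$. This system has the prescribed values. Its normalized delay $S_j$ has mean $\kappa$ and variance $\kappa^2/j$.

Let $u_j,w_j,v_j,y_j$ belong to the released solution with $a=1/j$. For $t\le0$ we have $u_j=w_j=1/j$ and $v_j=0$. By Section~\ref{sec:upper}, $u_j\le B$ and $y_j\le B$ at all times, and so $|\dot v_j|\le B$. For $t>0$, both $\dot u_j$ and $\dot w_j$ are at most $B-j^2u_jw_j$. Therefore
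\[
0\le u_j-(v_j)_+=\min\{u_j,w_j\}\le\sqrt B/j .
\]
By \eqref{eq:conv}, it follows that
\begin{equation}\label{eq:approx}
\bigl|y_j(t)-(v_j(t-\kappa))_+\bigr|\le\eta_j:=\frac{\sqrt B}{j}+\frac{B\kappa}{\sqrt j}.
\end{equation}
Since $\dot v_j=1-y_j$ for $t>0$, we are led to the delay equation
\begin{equation}\label{eq:dde}
\dot p(t)=1-(p(t-\kappa))_+,\qquad p=0\ \text{ on }[-\kappa,0].
\end{equation}
Its solution equals $t$ on $[0,\kappa]$ and $t-\frac12(t-\kappa)^2$ on $[\kappa,2\kappa]$. In particular, $p(\kappa+1)=\kappa+\frac12$.

Call $t_*\ge0$ a \emph{reset time} of $v_j$ if $v_j(t_*)=0$ and $v_j\le0$ on $[t_*-\kappa,t_*]$. During the $\kappa$ time units after a reset time, the delayed term in \eqref{eq:approx} vanishes, as does the one in \eqref{eq:dde} on $[0,\kappa]$. So by Gronwall's inequality, for every $H>0$ there is a constant $C_H$, independent of $j$ and of the reset time, such that
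\begin{equation}\label{eq:track}
|v_j(t_*+t)-p(t)|\le C_H\eta_j\qquad\text{for }0\le t\le H .
\end{equation}
Hence each reset time is followed by values of $u_j$, and by \eqref{eq:approx} of $y_j$, that are at least $\kappa+\frac12-O(\eta_j)$.

Time $0$ is a reset time. By Theorem~\ref{thm:exact}(i), the $j$th system therefore has $M^*/z_1^*\ge\kappa+\frac12-O(\eta_j)$. For $\kappa\ge\frac32$ we have $B=\kappa+\frac12$, so this completes the proof of Theorem~\ref{thm:exact}(ii).

Now let $\kappa\ge2$. By Lemma~\ref{lem:dde}, there are $P>\kappa$ and $\gamma>0$ such that $p<0$ on $[P-\kappa,P]$ and $p(P+\gamma)>0$. Take $j$ large and let $t_*$ be any reset time. By \eqref{eq:track}, $v_j(t_*+\cdot)$ is negative on $[P-\kappa,P]$ and positive at $P+\gamma$. Its first zero after $P$ gives another reset time. By induction, $v_j$ has arbitrarily large reset times, and so
\[
\min\Bigl\{\limsup_{t\to\infty}u_j(t),\ \limsup_{t\to\infty}y_j(t)\Bigr\}\ge\kappa+\tfrac12-O(\eta_j).
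\]
For $t\ge0$ the released solution is a solution of the unloaded system \eqref{eq:lin}. This proves Theorem~\ref{thm:main}(ii). \qed

\medskip
The same examples test the bound on $z_2$. After each reset time, $w_j\ge-v_j$ reaches at least $-p(2\kappa)-o(1)=\kappa^2/2-2\kappa-o(1)$. The upper bound $\eps R$ tends to $\kappa(\kappa+\frac12)$. So for large $\kappa$ it is optimal up to a factor $2+o(1)$.

\section{Explicit bounds in $\R^4$}\label{sec:4d}

The model of \cite{BGK} has the plant
\begin{equation}\label{eq:4d}
\dot x_1=\beta_1z_1-\beta_2x_1,\qquad \dot x_2=\beta_3x_1-\beta_4x_2,\qquad y=x_2,
\end{equation}
with all $\beta_i>0$. Here $G=\beta_1\beta_3/(\beta_2\beta_4)$ and $\tau=1/\beta_2+1/\beta_4$. Theorem~\ref{thm:main} takes the following form.

\begin{corollary}\label{cor:4d}
System \eqref{eq:lin} with the plant \eqref{eq:4d} has a compact global attractor in the open positive orthant. On it,
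\[
z_1\le M:=\max\Bigl\{2z_1^*,\ \frac{\alpha_1}{\beta_2}+\frac{\alpha_1}{\beta_4}+\frac{z_1^*}2\Bigr\},\qquad
x_1\le\frac{\beta_1}{\beta_2}M,\qquad x_2\le GM,\qquad z_2\le z_2^*+\alpha_3G\tau M .
\]
\end{corollary}

Theorem~\ref{thm:crit} also covers saturating actuation. If $\beta_1z_1$ in \eqref{eq:4d} is replaced by $\beta_1z_1/(1+z_1)$, then $k(a)=Ga/(1+a)$. Without load, there is a compact global attractor if $y^*<G$, and every solution is unbounded if $y^*\ge G$.

\section{Numerical example}\label{sec:num}

Take the oscillating example of \cite{WOS}, in which $\alpha_2=\alpha_4=30$, $\beta_1=10$, and the other constants equal $1$. Then $z_1^*=0.1$, $\tau=2$, $\kappa=20$, $B=20.5$ and $R=124$. On the attractor,
\[
\tfrac1{1240}\le z_1\le2.05,\qquad \tfrac1{124}\le x_1,x_2\le20.5,\qquad \tfrac1{7626}\le z_2\le\tfrac{124}{3}\approx41.3 .
\]
The upper bounds reported in \cite{WOS} are approximately $2.92$, $29.2$ and $58.8$. Those hold for all $t\ge0$, but only for sufficiently small initial states. Ours hold asymptotically, for every initial state.

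\section{Conclusions}\label{sec:concl}

For a monotone plant satisfying (H2), the antithetic loop is bounded exactly when the set point is feasible, and it then has a compact global attractor. Nonnegative loads can do no worse to the ultimate size of $z_1$ than a full windup followed by a release. For linear plants, the resulting overshoot is bounded in terms of the mean delay, and the bound is approached by long cascades with fast sequestration.

Theorem~\ref{thm:exact}(i) is exact for all feasible parameters, but we have not found the best constant depending only on $\kappa$ when $\kappa$ is small. With loads, it equals $\kappa+\frac12$ for $\kappa\ge\frac32$. For $1\le\kappa<\frac32$ our results place it between $\kappa+\frac12$ and $2$, and we expect the lower value to be correct. Without loads, it equals $\kappa+\frac12$ for $\kappa\ge2$. Determining it for all smaller $\kappa$ would require deciding for which $\kappa$ every loop \eqref{eq:lin} converges to its equilibrium.

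\appendix
\section{Technical results}

\begin{lemma}\label{lem:memory}
Let $\varphi$ be locally absolutely continuous on $[0,\infty)$, let $C,T,\gamma>0$, and let $L\in\R$. Suppose that $\dot\varphi\le C$ almost everywhere, and that $\dot\varphi(t)\le-\gamma$ for almost every $t\ge T$ such that $\varphi\ge L$ on $[t-T,t]$. Then
\[
\varphi(t)\le CT+\max\{L,\ \varphi(0)-\gamma(t-T)_+\}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi(t)>L$. Let $[s,t]\subset[0,t]$ be the largest interval ending at $t$ on which $\varphi\ge L$. Then $\varphi(t)\le\varphi(s)+CT-\gamma(t-s-T)_+$, and either $\varphi(s)=L$ or $s=0$.
\end{proof}

\begin{lemma}\label{lem:back}
Let $\varphi$ be bounded and locally absolutely continuous on $(-\infty,t_1]$. If $\dot\varphi\le-\mu\varphi$ almost everywhere on $\{\varphi>0\}$ for some $\mu>0$, then $\varphi\le0$.
\end{lemma}

\begin{proof}
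The function $e^{\mu t}\varphi_+(t)$ is nonnegative and nonincreasing, and it tends to $0$ as $t\to-\infty$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $0<\eps<1$ and $\delta=2\sqrt\eps$, and let $\ell,K,\lambda,\nu,g$ be as in \eqref{eq:defs} and \eqref{eq:g}. Let $\psi\ge0$ be continuous on $[0,\infty)$, with $\psi\ge1+g$, and with $\psi(s)\ge\ell(s-1)$ for $s\ge1$. Then
\[
\Phi(s):=K(s)+\int_s^\infty(\psi-1)_++\lambda(\psi(s)-1)\ge\nu+\lambda\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
Note that $0<\nu<\frac12$ and $\lambda\le\sqrt\eps/2<\frac12$.

\textbf{Case 1: $s\le1$.} Using $\ell(\sigma)\ge1-\sigma$ and $\int_1^\infty g_+=\nu^2/2$, we get
\[
\Phi(s)\ge\Psi(s):=s-\frac{s^2}2+\int_s^1g+\frac{\nu^2}2+\lambda g(s).
\]
Since $\Psi''=s-1-\lambda<0$, it suffices to check the endpoints:
\[
\Psi(0)-\nu-\lambda\ge\frac13-\frac\lambda2>0,\qquad
\Psi(1)-\nu-\lambda=(1-\nu)\Bigl(\frac{1+\eps}4-\lambda\Bigr)\ge0 .
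\]
The last inequality follows from $1+\eps\ge2\sqrt\eps$.

\textbf{Case 2: $s\ge1$ and $\delta\ge1$.} Here $\ell(\sigma)=e^{-\sigma/\delta}$, $\lambda=\delta/4$, and $\nu+\lambda=\frac12+\delta(2-\delta)/8\le\frac58$. We have $\Phi(s)\ge K(s)+\lambda(\ell(s-1)-1)$. The right side has derivative $e^{-s/\delta}(1-\frac14e^{1/\delta})>0$. Hence $\Phi(s)\ge K(1)\ge1-e^{-1}>\frac58$.

\textbf{Case 3: $s\ge1$ and $\delta<1$.} Here $\lambda=\delta^2/4$, $\nu\ge\frac38$, and $\nu+\lambda=\frac12+\delta^2/8$. The function $\ell$ equals $1-\sigma$ until it reaches $\delta$, and then decays exponentially at rate $1/\delta$. Integration gives
\[
K(s)=\tfrac12+\delta^2\bigl(\tfrac12-e^{-1-(s-1)/\delta}\bigr).
\]
We have $\Phi(s)\ge K(s)+\lambda\max\{g(s),-1\}$. The right side is concave on $[1,2+\nu]$ and increasing afterwards. At $s=1$ it is at least $\frac12+\delta^2(\frac12-e^{-1})$. At $s=2+\nu$ it is at least $\frac12+\delta^2(\frac14-e^{-19/8})$. Both values exceed $\frac12+\delta^2/8$, because $e^{-1}<\frac38$ and $e^{-19/8}<\frac18$.
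\end{proof}

\begin{lemma}\label{lem:dde}
Let $\kappa\ge2$ and let $p$ solve \eqref{eq:dde}. There are $P>\kappa$ and $\gamma>0$ such that $p<0$ on $[P-\kappa,P]$ and $p(P+\gamma)>0$.
\end{lemma}

\begin{proof}
The formula for $p$ on $[0,2\kappa]$ shows that $p>2$ on $(2,\kappa+2)$. Let $(2,t_2)$ be the maximal interval starting at $2$ on which $p>2$, so that $t_2\ge\kappa+2$. Then $\dot p<-1$ on $(\kappa+2,t_2+\kappa)$. Hence $t_2$ is finite, and the first positive zero $t_3$ of $p$ lies in $(t_2,t_2+2)$. Moreover, $p(t)>\min\{2,t_3-t\}$ on $(2,t_3)$.

Since $t_3-\kappa>2$, for $0<s\le\kappa$ we obtain
\[
p(t_3+s)=s-\int_0^sp(t_3-\kappa+\sigma)\,d\sigma<s-\int_0^s\min\{2,\kappa-\sigma\}\,d\sigma\le0 .
\]
The last inequality holds because the integrand is nonincreasing and has mean $2-2/\kappa\ge1$ on $[0,\kappa]$.

Thus $p<0$ on $(t_3,t_3+\kappa]$. From $t_3+\kappa$ on, $p$ increases with slope $1$, reaches zero at a time $t_4>t_3+\kappa$, and keeps this slope until $t_4+\kappa$. Take any $P\in(t_3+\kappa,t_4)$ and $\gamma=t_4+\kappa-P$.
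\end{proof}

\end{document}
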